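# Classification of Differential-Difference Equations in 3D with Darboux Integrable Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classification problem posed by Habibullin and Khakimova for lattices with one continuous and two discrete variables. The right hand side is an arbitrary meromorphic function, uniquely solvable for the derivative. We prove that a nonlinear lattice has arbitrarily long reductions with a finite-dimensional characteristic algebra in the direction of $x$ if and only if it is equivalent to one of nine known lattices. For each of the nine, and for every length, we construct complete sets of integrals in both directions.

## 1 Introduction

Integrable equations in three dimensions can often be recognized by their two-dimensional reductions. Hydrodynamic reductions were used for this purpose in [2], and Darboux integrable reductions were used for Toda type lattices in [11]. Habibullin and Khakimova [1] proposed to apply the second approach to the lattices

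$$u^j_{n+1,x}=F(u^j_{n,x},u^{j+1}_n,u^j_{n+1},u^j_n,u^{j-1}_{n+1}).\tag{1}$$

Throughout we abbreviate
$$a=u^j_n,\qquad b=u^j_{n+1},\qquad c=u^{j+1}_n,\qquad d=u^{j-1}_{n+1}.$$
A *reduction of length $N$* consists of equations (1) for $1<j<N$ and two boundary equations
$$b_x=H^{(1)}(a_x,c,b,a)\quad(j=1),\qquad b_x=H^{(2)}(a_x,b,a,d)\quad(j=N).\tag{2}$$
It was conjectured in [1] that (1) is integrable exactly when it has Darboux integrable reductions of every length. The conjecture was tested there on reductions with at most three fields.

Nine integrable lattices are known. They come from [2, 3, 4, 14] and are collected in [4], whose numbering we keep:

1. $b_x-a_x=e^{b-c}-e^{d-a}$;
2. $b_x-a_x=e^{d-b}-e^{d-a}-e^{a-c}+e^{b-c}$;
3. $b_x=a_x\,e^{c+d-a-b}$;
4. $b_x=a_x\,\dfrac{b-c}{d-a}$;
5. $b_x=a_x\,\dfrac{b(b-c)}{c(d-a)}$;
6. $b_x=a_x\,\dfrac{(d-b)(b-c)}{(d-a)(a-c)}$;
7. $b_x-a_x=e^{c+d-a-b}$;
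8. $b_x-a_x=e^c+e^d-e^a-e^b$;
9. $b_x-a_x=(b-a)(c+d-a-b)$.

The algebraic criterion of Darboux integrability was established in [5]. Partial classification results were obtained in [6, 7] for the subclass $b_x=a_x+f(a,b,c,d)$. Reductions of arbitrary length of the exponential lattices 1), 7), 8) were treated by Smirnov [8, 9]. For lattice 9) their integrability is asserted in [4].

Our assumptions are as follows. The function $F$ is meromorphic on $\mathbb C\times U^4$, where $U$ is a disc, and it depends on each of $a_x,c,d$. As in [1], equation (1) is uniquely solvable for $a_x$, and we take this to mean that the inverse is meromorphic on the same domain. The boundary functions are also meromorphic and solvable for $a_x$. They may depend on $x$, $n$ and $N$.

Two lattices are *equivalent* if they are related by point transformations $u^j_n\mapsto\varphi^j_n(x,u^j_n)$ and the reflections $u^j_n\mapsto u^{-j}_{n+j}$, $u^j_n\mapsto u^j_{-n-j}$. The reflections interchange $c$ with $d$ and $a$ with $b$, respectively.

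**Theorem 1.1.** *Suppose that no change $u\mapsto\varphi(u)$ makes (1) linear. Then the following conditions are equivalent.*

(i) *For arbitrarily large $N$, some reduction has a finite-dimensional characteristic algebra $L_x$.*

(ii) *For every $N\ge2$, some reduction is Darboux integrable.*

(iii) *The lattice is equivalent to one of 1)–9).*

All nine lattices have Lax pairs. Thus, in this class, the existence of Darboux integrable reductions implies integrability, as conjectured. Moreover, only one of the two characteristic algebras has to be tested.

In §2 we collect some properties of characteristic algebras. In §3 we show that $F=Aa_x+B$. The case where $A$ depends on $c$ or $d$ is settled in §4, and the case $A=A(a,b)$ in §5. The integrals are constructed in §6.

## 2 Some properties of the characteristic algebras

Let $T$ be the shift $n\mapsto n+1$. It acts on operators by conjugation. Variables with fixed $j$ form a *row*, and those with fixed $n$ form a *column*. Let $\mathcal K$ be the field of meromorphic functions of finitely many $u^j_n$. All arguments are local, ranks are taken at generic points, and $U$ may be shrunk.

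An $x$-integral is a function $J(x,n,u_n,u_{n+1},\dots)$ with $D_xJ=0$. An $n$-integral is a function $I(x,n,u_n,u_{n,x},\dots)$ with $TI=I$. A set of $N$ integrals is *complete* if all their shifts, respectively all their derivatives, are functionally independent. Darboux integrability means that complete sets of both kinds exist.

The algebra $L_x$ is the Lie–Rinehart algebra generated by the fields $\partial/\partial u^j_{0,x}$ and
$$K_0=\partial_x+\sum u^j_{n,x}\,\partial/\partial u^j_n,$$
where all derivatives are expressed through the $u^j_{0,x}$. It annihilates the $x$-integrals, so (ii) implies (i); see [5]. Conditions (i) and (ii) are invariant under equivalence. For the reflections, note that a $T$-invariant function can be expressed through the jets along either column, the original or the reflected one.

We often use the following remark, which is proved by inspecting the extreme columns on which $\mu$ depends.

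**(C)** *If $\omega\ne0$ and $\omega T\mu-\mu$ depend only on $a,b,c,d$, then $\mu=\mu(a)$.*

The next two lemmas develop the use of the shift automorphism in [1, §§3, 4].

**Lemma 2.1.** *Let $E$ be a finite-dimensional $\mathcal K$-space of sequences $(f_n)_{n\in\mathbb Z}$, invariant under $(f_n)\mapsto(T^qf_{n-q})$. Then no nonzero element vanishes on a half-line. Hence the coefficients of a uniquely determined linear relation in $E$ depend only on the variables that occur in both halves of the sequences involved.*

*Proof.* The subspaces of sequences vanishing for $n\le kq$ are nested and have equal dimensions. So they coincide and are zero. The other half-line is treated in the same way. A relation can therefore be computed from either half. ∎

**Lemma 2.2.** *Let $TZ=Z/\omega$, and let $\mathcal M=Z^r+\mu Z^{r-1}+\dots$ satisfy $T\mathcal M=\omega^{-r}\chi^{-1}\mathcal M\chi$. Then*
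$$\omega T\mu-\mu=Z\log\big(\omega^{r(r-1)/2}\chi^r\big).$$

*Proof.* Compare the coefficients of $Z^{r-1}$. ∎

Our main tool is a trace identity. Let a finite-dimensional Lie–Rinehart algebra have independent generators. Choose a basis by listing the generators and their commutators in order of length, keeping each one that is independent of its predecessors. Let $n_i$ be the total number of occurrences of the $i$-th generator in this basis, and let $\Lambda$ be the exterior product of the basis. Define $\rho(Z)$ by $[Z,\Lambda]=\rho(Z)\Lambda$. If $S\Lambda=\Delta\Lambda$ for a shift $S$, then
$$\rho(fZ)=f\rho(Z)-Zf,\qquad S\rho(Z)=\rho(SZ)+(SZ)\log\Delta.\tag{3}$$
For two generators, either $n_1=n_2=1$, or their commutator is in the basis and $n_1,n_2\ge2$.

Identity (3) will produce Cartan matrices, whose role for exponential systems goes back to Shabat and Yamilov [10].

**Lemma 2.3.** *Let $m,m'\ge0$. Suppose that for every $s\ge2$ the system*
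$$2n_i-mn_{i+1}-m'n_{i-1}=2\quad(1\le i\le s),\qquad n_0=n_{s+1}=0,$$
*has a solution in positive integers. Suppose that for $s=2$ the solution satisfies the alternative above. Then either $m=m'=0$, or $m=m'=1$ and $n_1=n_2=2$ for $s=2$.*

*Proof.* If $n_1=n_2=1$, then $m=m'=0$. Otherwise $mm'=4(1-1/n_1)(1-1/n_2)\ge1$, with equality only for $n_1=n_2=2$. By the Perron–Frobenius theorem, a positive solution for length $s$ gives $2\sqrt{mm'}\cos\frac{\pi}{s+1}<2$. Hence $mm'\le1$. ∎

## 3 Reduction to quasilinear lattices

In §§3–5 we assume (i). We translate $j$ so that the rows under discussion lie in the middle of a sufficiently long reduction.

**Lemma 3.1.** *We have $F=A(a,b,c,d)\,a_x+B(a,b,c,d)$.*

*Proof.* Since $F$ is meromorphic and injective in $a_x$, it is fractional-linear. So each $u^j_{n,x}$ is a fractional-linear function of $p=u^j_{0,x}$, with a pole $z_n\in\mathcal K\cup\{\infty\}$. The commutators $\operatorname{ad}_{\partial_p}^kK_0$ span a finite-dimensional space. Hence all these functions satisfy one linear differential equation in $p$, and there are only finitely many distinct poles.

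The map $F$ sends $z_{n+1}$ to $Tz_n$, so the sequence of poles is periodic. Every pole then occurs both for $n>0$ and for $n<0$, and so depends only on $u^j_0$. Period one is the claim. For period at least three, $F$ would be determined by $a$ and $b$, which is excluded.

For period two the lattice is $(b_x+\nu(b))(a_x+\nu(a))=A$ with $A_d\neq0$. Put $\pi^j_0=1$ and $\pi^j_n\pi^j_{n+1}=A^j_n$. Then $L_x$ contains the fields $\sum\pi^j_n\,\partial/\partial u^j_n$, summed over even $n$ and over odd $n$ separately.

Let $Y$ be the even field in row $0$, and commute it repeatedly with the two fields in row 1. Along the trajectories of $Y$, the even $\pi_n^1$ satisfy one linear differential equation and the odd ones satisfy another. By Lemma 2.1 the coefficients involve only the columns $n\le0$. Also $Y(\pi_2^1\pi_3^1)=0$.

Thus $\pi^1_2$ is a unit of the algebra generated by the solutions of these two equations, and this algebra does not depend on $u^{-1}_2$. The units of a finitely generated domain over $\mathbb C$ form a finitely generated group modulo constants [13]. So $Y\log\pi_2^1$ is independent of $u_2^{-1}$. But
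$$Y\log\pi^1_2=(\log A^1_1)_d\;A^0_1/A^0_0$$
does depend on $u_2^{-1}$, through $A^0_1$. ∎

Now $D_x=\sum u^j_{0,x}Y_j+W$ on $\mathcal K$, where
$$Y_j=\sum_np^j_n\frac{\partial}{\partial u^j_n},\qquad W=\sum_{j,n}q^j_n\frac{\partial}{\partial u^j_n},$$
$$p_0=1,\quad q_0=0,\quad p_{n+1}=A_np_n,\quad q_{n+1}=A_nq_n+B_n.$$
The shift acts by
$$TY_j=Y_j/A^j_0,\qquad TW=W-\sum_j (B^j_0/A^j_0)Y_j.$$
Let $L$ be the $\mathcal K$-span of the $Y_j$ and of all their multiple commutators with one another and with $W$. Each element of $L$ involves finitely many rows.

**Lemma 3.2.** *Finitely many elements of $L$ generate a finite-dimensional algebra.*

*Suppose also that $\tilde W$ differs from $W$ by a locally finite sum of elements of $L$ and acts on each row separately. Then its restriction to the rows involved may be added to the generators.*

*Proof.* The algebra $L_x$ contains the $Y_j$ for $1<j<N$. It also contains the rest of $K_0$, which acts as $\operatorname{ad}W$ on fields involving only the rows $3,\dots,N-2$. So all the commutators in question lie in $L_x$ for one large $N$. ∎

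Along a trajectory of $Y_j$, the dependence of $u^j_1$ on $u^j_0$ is governed by
$$db/da=A(a,b,c,d),\tag{4}$$
with $c,d$ as parameters. Apply Lemma 2.2 with $Z=Y_0$ and $\chi=1$. By (C), $\mu=\mu(a)$. For $r\ge2$ we can then solve $z''/z'=-2\mu/(r(r-1))$, which gives the following.

**Lemma 3.3.** *Suppose that a monic operator in $Y_0$ of order $r\ge2$ satisfies $T\mathcal M=A^{-r}\mathcal M$. Then in a suitable coordinate $z(u)$ all solutions of (4) are affine maps.*

## 4 Lattices in which $A$ depends on $c$ or $d$

By reflection we may assume $A_d\ne0$. Then **no nonzero differential $\theta(u)du^k$, $k\ge1$, is preserved by all solutions of (4)**. Put $Y=Y_0$, $p_n=p_n^1$ and $q_n=q_n^1$.

### 4.1 The projective structure

The fields $\operatorname{ad}_Y^kY_1$ have components $Y^kp_n$ in row 1. So there is a monic operator in $Y$, of least order $m+1\ge2$, annihilating all $p_n$. By Lemma 2.1 its coefficients depend only on $u^0_0$ and $w=u^1_0$. When it is rewritten as a monic operator in $TY$, they depend only on $u^0_1$ and $w$.

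Let $V_-(w)$ and $V_+(w)$ be the kernels of these two ordinary differential operators. Both contain $1$. The solutions of (4) pull $V_+(c)$ back to $V_-(c)$. Since $Tp_n=p_{n+1}/p_1$, we also have
$$V_+(a)=A(a,b,c,\cdot)\,V_-(b).\tag{5}$$

We use the classical Laguerre–Forsyth theory [12]. A linear equation of order $m+1\ge2$ determines a projective structure and differentials $\theta_3,\dots,\theta_{m+1}$. They are unchanged when all solutions are multiplied by one function. The differentials vanish exactly when the solutions are, up to such a factor, the polynomials of degree at most $m$ in a projective coordinate.

By (5), these data are the same for all the spaces $V_\pm(w)$. So they are preserved by the solutions of (4). Hence all $\theta_k=0$, and in a projective coordinate the solutions of (4) are Möbius maps.

Thus $V_\pm(w)$ consists of the rational functions whose poles are bounded by a divisor of degree $m$. The Möbius maps take the divisor of $V_-(c)$ to that of $V_+(c)$. If these divisors had two distinct points, only finitely many such maps would send a generic $a$ to $b$, contrary to $A_d\ne0$. So the divisors are $m\,f_\pm(w)$, and
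$$A=\kappa(a,b,c)\left(\frac{d-f_-(b)}{d-f_+(a)}\right)^m,\qquad\text{the solutions of (4) send }f_-(c)\text{ to }f_+(c).\tag{6}$$

If $A_c\ne0$, the same holds with $c,d$ interchanged, for some $m'\ge1$ and $g_\pm$. The projective structure is the same, because the difference of the two structures is an invariant quadratic differential. If $A_c=0$, then (6) forces $f_\pm$ to be constant, and we put $m'=0$.

### 4.2 The form of $A$

**First case: $f_-(c)\not\equiv g_-(d)$.** Invariance of the cross-ratio gives
$$A=\frac{(b-f_+(c))(b-g_+(d))}{(a-f_-(c))(a-g_-(d))}\cdot\frac{f_-(c)-g_-(d)}{f_+(c)-g_+(d)}.\tag{7}$$
Computing $\partial_b\partial_d\log A$ from (6) and from (7), we find
$$\frac{g_+'(d)}{(b-g_+(d))^2}=\frac{m f_-'(b)}{(d-f_-(b))^2}.$$
Integrate this in $b$. Either $f_-$ and $g_+$ are both constant, or $m=1$ and they are mutually inverse Möbius maps. The same alternative holds for $f_+$ and $g_-$.

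The four functions are not all constant. After a reflection, $f=f_+$ is a Möbius map. Compare the zeros and poles of (7) with those given by (6) and its counterpart in $c$.

- If $f_-$ is a Möbius map, the last factor of (7) must be independent of $d$, so $f_-$ commutes with $f$. The substitution $u^j_n=f^nf_-^{-j-n}(\tilde u^j_n)$ turns all four maps into the identity. This gives the coefficient $A$ of lattice 6).
- If $f_-$ and $g_+$ are constants, both are fixed points of $f$. The substitution $u^j_n=f^{-j}(\tilde u^j_n)$ turns $f$ into the identity. Placing the constants at $\infty,\infty$ or at $\infty,0$ gives the coefficient of 4) or 5).

**Second case: $f_-\equiv g_-$, or $A_c=0$.** Then $f_\pm$ are distinct constants, say $f_-=\infty$ and $f_+=0$. The function $A/b^2$ is constant on the solutions of (4) for every $d$. Hence $A=Kb^2c^{-m'}d^{-m}$. In the coordinate $\log u$ this becomes $A=Ke^{a+b-m'c-md}$.

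Apply (3) to the algebra generated by $Y_1,\dots,Y_s$, for which $\Delta=\prod(A^j)^{-n_j}$. With $r=\rho(Y_i)+n_i-1-mn_{i+1}$, it reads
$$A^i\,Tr=r-C_i,\qquad C_i=2n_i-2-mn_{i+1}-m'n_{i-1}.$$
By (C), $r=r(u^i_0)$. Since $A_d\neq0$, this forces $r=C_i=0$. Lemma 2.3 gives $m=m'=1$. A change $u\mapsto-u+\mathrm{const}\cdot j^2$ yields the coefficient of 3).

### 4.3 The form of $B$

Return to the projective coordinate. The fields $\operatorname{ad}_Y^kW$ have components $Y^kq_n$ in row 1. Let $E$ be the span of the sequences $(p_n)$ and $(Yp_n)$. It is invariant under $Y$ and under the shift, and $(q_n)$ is shift invariant modulo $E$.

Let $\mathcal M$ be the monic operator without free term, of least order $r$, such that $(\mathcal Mq_n)\in E$. By uniqueness, $T\mathcal M=A^{-r}\mathcal M$.

Suppose $r\ge2$. The coordinate of Lemma 3.3 is then projective, so all solutions of (4) have a common fixed point. But for fixed $c$ they fill an open set of the Möbius maps sending $f_-(c)$ to $f_+(c)$. So $f_-=f_+=\mathrm{const}$, contrary to $A_d\ne0$.

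Hence $r=1$. Taking $n=0$ shows that $Yq_n=\nu\,Yp_n$ for some $\nu\in\mathcal K$. The equations for $n=\pm1$ give $\nu=\nu(u^1_0)$ and $B=\nu(a)A-\nu(b)$. Thus
$$b_x+\nu(b)=A\,(a_x+\nu(a)).$$

Suppose $\nu\neq0$, and put $X=\sum\nu(u^j_n)\,\partial/\partial u^j_n$. This field equals $-W$ modulo the $Y_j$. In a coordinate where $\nu=1$, Lemma 3.2 applied to $\operatorname{ad}_X^kY_1$ gives a minimal operator in $X$ annihilating all $p_n$. Lemma 2.2, with $\omega=1$ and $\chi=A$, and (C) show that
$$X\log A=\phi(b)-\phi(a).$$
This form is preserved by changes of coordinate. By (6), the expression
$$\frac{\nu(d)-f_-'(b)\nu(b)}{d-f_-(b)}-\frac{\nu(d)-f_+'(a)\nu(a)}{d-f_+(a)}$$
is therefore independent of $d$. So $\nu$ is a polynomial of degree at most two, and $\nu(f_\pm)=f_\pm'\nu$. The same holds for $g_\pm$.

The flow of $\nu\partial_u$ is thus a symmetry of $b_x=Aa_x$, and the substitution $u=\exp(-x\nu\partial_u)\tilde u$ removes $B$. We have obtained lattices 3)–6).

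## 5 Lattices with $A=A(a,b)$

### 5.1 Normal forms and finite-dimensional Lie algebras

Now $B_c,B_d\ne0$ and the $Y_j$ commute. Let $\mathcal M$ be the monic operator in $Y_0$ without free term, of least order $r$, such that $\mathcal M(\operatorname{ad}Y_0)W$ is a combination of the $Y_j$. Then $r\ge2$ and $T\mathcal M=A^{-r}\mathcal M$. By Lemma 3.3 we may assume that the solutions of (4) are affine.

Applying (C) to the successive coefficients of $\mathcal M$, we see that they depend only on $u^0_0$. So $V=\ker\mathcal M$ is a space of functions of $u$, invariant under the solutions of (4). If these solutions have a common finite fixed point $u_*$, the coordinate $\log(u-u_*)$ makes $A=1$. Two cases remain.

**(α)** $A=\epsilon$ is constant. Put $\tau=b-\epsilon a$. The space $V$ is translation invariant, so it consists of quasi-polynomials. Its set of exponents is invariant under multiplication by $\epsilon$.

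**(β)** The solutions are $b=\kappa a+l(\kappa)$, with no common fixed point. Put $\tau=\kappa$. The space $V$ is invariant under $(u+l')\partial_u$ and $(u-l+\kappa l')\partial_u$ for all $\kappa$. These fields span the affine algebra, so $V$ consists of polynomials.

In both cases the lattice is $\tau_x=g(\tau,a,c,d)$, and $g$ lies in $V$ as a function of each of $a,c,d$. In the coordinates $t_j=u^j_0$, $\tau^j_n$ we have
$$Y_j=\partial/\partial t_j,\qquad W=\sum g^j_n\,\partial/\partial\tau^j_n.$$

The column $t_j$ may be replaced by any *path* $t_j=u^j_{n(j)}$ with $n(j+1)-n(j)\in\{0,-1\}$. A *region* is a finite set of vertices to the right of the path such that, for each of its vertices $b$, the vertices $a,c,d$ lie in the region or on the path.

**Lemma 5.1.** *Restrict $W$ to the variables $\tau$ of a region, and regard $t$ as a parameter. The resulting fields generate a finite-dimensional Lie algebra over $\mathbb C$.*

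*Proof.* Fix the derivatives of the two boundary fields of a long reduction in column $0$. Consider the rank of the projection of its characteristic algebra to the variables on and to the left of the path. This rank does not decrease as the path moves to the right, so it eventually equals the full rank. Since (1) is autonomous, we may assume that the path is in this position.

Every commutator of the generators is then a combination of finitely many of them, with coefficients depending only on $x$ and these left variables. Fix those variables at a generic point and project to the region. ∎

We say that $Z$ *acts finitely* on $f$ if the functions $Z^kf$ span a finite-dimensional complex space. Suppose that an element $Z$ of the algebra of Lemma 5.1 has no components above row $j$. The fields $\operatorname{ad}_Z^kW$ then show that $Z$ acts finitely on the functions $g^{j+1}_n$.

For a region of one vertex we obtain the algebra $\mathfrak a$ generated by the fields $g\,\partial_\tau$. By Lie's classification of Lie algebras of vector fields on a line, $\mathfrak a$ is locally contained in $\mathfrak{sl}_2$.

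### 5.2 Exponential terms

In case (α), write $W=\sum W_\alpha$, where $W_\alpha$ is $e^{\alpha(t)}$ times a polynomial in $t$. Each *weight* $\alpha$ is supported in three consecutive rows. We denote the coordinate vectors by $e_j$. For $\alpha\neq0$, the field $W_\alpha$ and its $t$-derivatives span a space $\mathcal G_\alpha\subset L$. If such a weight occurs, then $\epsilon^q=1$ for some $q$.

**Proposition 5.2.** *Let $\epsilon^q=1$. Suppose that any finitely many $Y_j$ and $\mathcal G_\beta$, $\beta\ne0$, generate a finite-dimensional algebra. Then one of the following holds.*

(a) *The nonzero weights do not contribute to $g_c$ or $g_d$.*

(b) *We have $\epsilon=1$. After an affine change of $u$, the row translates of one weight $\alpha$ contribute to $g$ one of the expressions*
$$\mathrm{I}:\ e^c+e^d-e^a-e^b,\qquad \mathrm{II}:\ k(e^{d-b}-e^{a-c})+k'(e^{d-a}-e^{b-c}),\qquad \mathrm{III}:\ Ke^{c+d-a-b}.$$
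*All other nonzero weights contribute terms $\phi(b)-\phi(a)$.*

*Proof.* **Step 1.** Put $S=T^q$, and write $f\equiv0$ if $f\in(S-1)\mathcal K$. For $Z\in\mathcal G_\beta$ put $z^i=Z(u^i_q)$, so that $SZ=Z-\sum z^iY_i$. These fields are $S$-invariant modulo the $Y_i$. Hence independence over $\mathbb C$ implies independence over $\mathcal K$, modulo the $Y_i$.

Take the algebra generated by finitely many $\mathcal G_\beta$ and the $Y_i$ of the rows involved. Choose its basis as in §2, ordering the commutators so that the $\operatorname{ad}Y_i$ act triangularly. Then $S\Lambda=\Lambda$. The numbers $\rho(Y_i)$ are the coordinates $\rho_i$ of $\sum n_\beta\beta$, where $n_\beta\ge\dim\mathcal G_\beta$. Identity (3) gives
$$\sum_i(\rho_i-Y_i)z^i\equiv0.\tag{8}$$

Call $\alpha$ a *root* if $z\not\equiv0$ for some $Z\in\mathcal G_\alpha$. For other weights, $z^i=(S-1)\phi(u^i_0)$ by the argument of (C). So these weights do not contribute to $g_c$ or $g_d$.

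For a root, choose $z\not\equiv0$ with $Y_iz\equiv\alpha_iz$ for all $i$. Then (8) becomes
$$\Big(\sum n_\beta\beta-\alpha\Big)(z)\equiv0.\tag{9}$$
For a pair of weights $\alpha,\beta$ this says that $n_\beta\,\beta(z)\equiv-(n_\alpha-1)\alpha(z)$.

Let $\beta$ run through the row translates of $\alpha$. Since $z$ has finite support, these relations form a triangular system for its components. They show that $\alpha(z)\not\equiv0$ and that $z\equiv\frac12\alpha(z)\alpha^\vee$ for a constant vector $\alpha^\vee$. Moreover,
$$\alpha(\alpha^\vee)=2,\qquad\beta(\alpha^\vee)\le0\quad\text{for every nonzero weight }\beta\ne\alpha.\tag{10}$$
Using $\alpha$ alone in (9), we get $n_\alpha=1$. Thus $\dim\mathcal G_\alpha=1$.

**Step 2.** For a finite set of roots, (9) reads $\sum_\beta n_\beta\,\beta(\alpha^\vee)=2$. By (10), the matrix $\beta(\alpha^\vee)$ is diagonally dominant after its columns are scaled. So the roots are linearly independent.

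The shift $T$ takes a root $\alpha$ to the root $\epsilon\alpha$. Therefore roots exist only for $\epsilon=1$. Counting dimensions shows that they are all row translates of one root.

If $\alpha$ extends over $\ell$ rows, then $W_\alpha$ has components only in the $4-\ell$ rows with the same centre. So the matrix $\beta(\alpha^\vee)$ is tridiagonal, and Lemma 2.3 applies. If $m=m'=0$, both $\alpha$ and $\alpha^\vee$ occupy one row, and (a) holds. Otherwise the product of their generating Laurent polynomials is $2-y-y^{-1}$. After scaling $u$, the possibilities are:

| type | $\alpha$ | $\alpha^\vee$ |
|---|---|---|
| I | $(1)$ | $(-1,2,-1)$ |
| II | $(1,-1)$ | $(1,-1)$ |
| III | $(1,-2,1)$ | $(-1)$ |

**Step 3.** A function of weight $\alpha$ in $(T-1)\mathcal K$ is a constant multiple of $e^{\alpha(t)}(e^{\alpha(\tau)}-1)$.

In type II, write the contribution to $g$ as $e^{a-c}w_1(\tau)+e^{d-a}w_2(\tau)$. The relation $z^j+z^{j+1}\equiv0$ becomes
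$$w_1(\tau)+e^\tau w_2(\tau')=k(e^{\tau-\tau'}-1).$$
Its solution is expression II.

In type I, the relations $z^{j+1}\equiv z^{j-1}$ and $z^j\equiv-2z^{j-1}$ give in the same way, after a shift of $u$,
$$e^c+e^d-(2-\nu)e^a-\nu e^b.$$
In type III the contribution is $e^{c+d-2a}w(\tau)$.

Let $Z$ and $Z'$ be the fields of a root and of its translate by one row upwards. By Lemma 2.3, $[Z,[Z,Z']]$ is a combination of $Z$, $Z'$ and $[Z,Z']$. By Lemma 2.1 the coefficients depend only on $t$. Let $i$ be the top row of $Z$, and put $y=e^{u^i_1}$. The component along $\tau_0^{i+1}$ shows that $Z^2y$ is a combination of $y$ and $Zy$ with such coefficients.

- In type I, $Zy=e^by$ with $b=u_1^{i-1}$, and $Z^2y=\big((1-\nu)e^{2b}-(2-\nu)e^{a+b}\big)y$. So $\nu=1$.
- In type III, $Zy=\eta wy$ and $Z^2y=\eta^2w(w+w')y$, where $\eta=e^{c+d-2a}$ depends on $\tau^{i-1}_0$. So $w'=-w$. ∎

**Corollary 5.3.** *In alternative (b), the lattice is equivalent to 1), 2), 7) or 8).*

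*Proof.* A nonzero weight that is not a root has the form $\lambda e_j$. In types I and II it would violate (10), since $\alpha^\vee$ has entries of both signs. In type III, (10) gives $\lambda>0$. But then $(e^{\lambda b}-e^{\lambda a})\partial_b$ does not act finitely on $e^b$, contrary to Lemma 5.1. So only the part $g_0$ of weight zero remains.

Add the $t$-derivatives of $[Y_j,W_0]$ to the generators $Y_i,W_\alpha$ in (8). If one of them has $Y_iz\equiv0$ for all $i$, then $\alpha(z)\equiv0$ for every root, so $z\equiv0$. By induction on the degree, every derivative of $g_0$ in $a,c,d$ has the form $\phi(b)-\phi(a)$ with $\phi$ a polynomial.

If such a derivative were nonzero, further differentiation would give $\tau\partial_\tau\in\mathfrak a$. This is impossible, because $\mathfrak a$ contains a field with an exponential in $\tau$. Hence $g_0=g_0(\tau)$.

By Lemma 3.2, we may now add $W_0$ itself to the generators $Y_i,W_\alpha$. Then (8) gives $\sum\alpha_ig_0(\tau^i)\equiv0$. So $g_0$ is affine, and it is a constant $C$ by the argument just used. Moreover $C\sum\alpha_i=0$, so $C=0$ in type I.

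Also (9) gives $n_\alpha=1$. Hence $[W_0,W_\alpha]$ is proportional to $W_\alpha$, which in type II means $Ckk'=0$.

The remaining constant $C$ is removed by adding $Cnx$ or $C(n+j)x$ to $u$. The nonzero constants $k,k',K$ are normalized by adding multiples of $n,j,j^2$. ∎

### 5.3 Case (β) is impossible

Here $u^j_n=P_nt_j+Q_n$, where $P_n=\kappa_0\cdots\kappa_{n-1}$ for $n>0$. Let $t^\alpha$ be a monomial of highest total degree in $W$, and let $Z\in L$ be its coefficient.

In the variables $\log(P_nt_j)$, the row translates of $t^\alpha Z$ form the field $W$ of a lattice of type (α) with $\epsilon=1$. Proposition 5.2 applies to this lattice. Since $\alpha\ge0$, either $Z$ acts on a single row or it is of type I.

**A single row.** Here $Z=\sum P_n^sw(\kappa_n)\,\partial/\partial\kappa_n$ with $s\ge1$. Let $f=\deg_dg$. The components of $\operatorname{ad}_Z^k\operatorname{ad}_{Y_j}^fW$ in row $j+1$ show that a minimal operator in $Z$ annihilates all $P_n^f$. By Lemma 2.1 it has constant coefficients.

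Lemma 2.2, with $\omega=\kappa^s$ and $\chi=\kappa^f$, gives $w=\mathrm{const}\cdot\kappa(\kappa^s-1)$. But then $Z^k\kappa_0^f$ has degree $f+ks$, so no such operator exists.

**Type I.** Let $\alpha=re_{j-1}$, so that $\deg_dg=r$. Put $y_n=(P_n^{j-1})^r$ and $\theta_n=(P_n^j)^r$. After rescaling $Z$,
$$Z\log\frac{y_{n+1}}{y_n}=-y_n-y_{n+1},\qquad Z\log\frac{\theta_{n+1}}{\theta_n}=y_{n+1}.$$
Summing these relations gives $Z^2\theta_n=-Z\theta_n$. The four functions $\theta_1,\theta_2,Z\theta_1,Z\theta_2$ are independent. So any function of $\theta_1,\theta_2$ on which $Z$ acts finitely is a polynomial.

Fix generic values of the first three arguments of $g$, and shift $u$ so that $g$ has no term $d^{r-1}$. By Lemma 5.1, $Z$ acts finitely on $P_n^{r-1}Q_n$ for $n=1,2$. Thus $\kappa^{r-1}l(\kappa)=\Pi(\kappa^r)$ for a polynomial $\Pi$, and
$$P_2^{r-1}Q_2=\theta_2\,\Pi(\theta_1)/\theta_1+\theta_1^{(r-1)/r}\,\Pi(\theta_2/\theta_1)$$
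is a polynomial as well. For $r\ge2$ this forces $l=0$. For $r=1$ it forces $l=\mathrm{const}\cdot(1-\kappa)$. In both cases the maps have a common fixed point, contrary to (β).

### 5.4 Polynomial coupling

It remains to treat case (α) with $g_c$ and $g_d$ polynomial in $a,c,d$. Let $\mathfrak a_c,\mathfrak a_d\subset\mathfrak a$ be generated by the fields $g_c\partial_\tau$ and $g_d\partial_\tau$, respectively.

Take the path with $t_0=u^0_1$ and $t_j=u^j_0$ for $j\ge1$, and the region $\{u^1_1,u^2_1\}$. Let $\mathfrak g$ be the algebra generated by
$$W=g(\tau,t_1,t_2,t_0)\,\partial_\tau+g(\tau',t_2,t_3,\epsilon t_1+\tau)\,\partial_{\tau'}.\tag{11}$$
Differentiation in $t_0$ and $t_3$ shows that $\mathfrak g$ contains $\mathfrak a_d$, acting on $\tau$, and the fields $g_c\partial_{\tau'}$.

Differentiating the second coefficient in $t_1$, we see that every field $k(\tau)\partial_\tau\in\mathfrak g$ acts finitely on $\tau$. Adding the vertex $u^3_1$ to the region, we see in the same way that linear combinations of the fields $\operatorname{ad}_k^iW$, with $k\in\mathfrak a_d$ and $i\ge1$, act finitely on $\tau'$.

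So there are two possibilities for $\mathfrak a_d$.

- **(N)** $\mathfrak a_d=\mathbb C\partial_s$, and $\tau=P(s)$ is a polynomial.
- **(S)** Either $\mathfrak a_d=\mathbb C\partial_\sigma$ and $\tau=P(\sigma)$ is a quasi-polynomial with a nonzero exponent, or $\mathfrak a_d=\langle\partial_\sigma,e^{-\sigma}\partial_\sigma\rangle$ and $\tau=P(\sigma)$ is a polynomial in $e^\sigma$.

**Lemma 5.4.** *In case (S), the lattice is equivalent to 9).*

*Proof.* Write $g_d\partial_\tau=(Q_d+R_de^{-\sigma})\partial_\sigma$, where $Q,R$ are polynomials in $a,c,d$ and $Q_d\ne0$. The part of (11) with a nonzero exponent $\mu$ in $\sigma$ is
$$Z=e^{\mu\sigma}\big(\gamma\,\partial_\sigma+(q(\sigma)+r(\sigma)e^{-\sigma'})\,\partial_{\sigma'}\big).$$
Here $q,r$ are polynomials, and $\gamma$ is free of $\sigma$ because $\mathfrak a$ is finite-dimensional. Since $Z$ acts finitely on $P(\sigma')$ and raises the exponent in $\sigma$, it acts nilpotently.

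Let $\nu$ be a nonzero exponent of $P$. If $\dim\mathfrak a_d=2$, take the highest one. The leading coefficient at $e^{\nu\sigma'}$ shows that some power of $e^{\mu\sigma}(\gamma\partial_\sigma+\nu q)$ annihilates $1$. So if $q\ne0$, then $q$ is constant and
$$\nu q=-k\mu\gamma\qquad\text{for an integer }k\ge1.\tag{12}$$
In particular $e^{\mu\sigma}\partial_\sigma\in\mathfrak a$. This is possible for at most two opposite values of $\mu$.

As $t_1$ varies, the functions $Q(t_2,t_3,\epsilon t_1+P)$ span, together with constants, all polynomials in $P$ of degree at most $\deg_dQ$. Hence $Q$ is linear in $d$, and $P=p_+e^{\mu\sigma}+p_-e^{-\mu\sigma}+p_0(\sigma)$. Relation (12) cannot hold for both $\nu=\pm\mu$. Also $p_0$ is constant, since $Z^i\sigma'\ne0$ for all $i$ when $r=0$.

So $s=e^{\mu\sigma}$ may be taken equal to $\tau+\lambda$, and $g$ is quadratic in $s$. Let $\gamma$ now denote the coefficient of $s^2$. Then (12) says that
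$$g_{sd}(t_2,t_3)=-k\gamma(t_1,t_2,t_0).$$
Thus $\gamma$ depends at most on $c$. By reflection, $\mathfrak a_c$ also acts finitely on $\tau$, so $\gamma$ is constant. Scale $u$ so that $\gamma=1$. Then
$$Z=s^2\partial_s+s(-ks'+r)\partial_{s'},\qquad[Z,s^i\partial_{s'}]=(i+k)s^{i+1}\partial_{s'}.$$
Consequently $\mathfrak g$ contains no nonzero field $f(s)\partial_{s'}$ with $f$ a polynomial.

It follows that $g_{sc}\ne0$. So $\mathfrak a_c$ is also of type (S), and $g_{sc}=-k'$ is constant. Taking differences of the fields $g_c\partial_{s'}$ for different $t$, we find that $g_c=-k's$ after adjusting $\lambda$.

Now $s'\partial_{s'}\in\mathfrak g$, so the field $g|_{s'=0}\,\partial_{s'}$ lies in $\mathfrak g$ and must vanish. Thus $g=s\,(s+q(a)-k'c-kd)$. The lattice with $a,b$ interchanged is again of type (S), and the same conclusion for it shows that $q$ is affine. With $\sigma=\log s$ we obtain
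$$\sigma_x=b+\gamma'a-k'c-kd+C.$$
Therefore $\sigma$ satisfies a lattice of type (α):
$$\sigma^j_{n+1,x}-\epsilon\sigma^j_{n,x}=e^{\sigma^j_{n+1}}+\gamma'e^{\sigma^j_n}-k'e^{\sigma^{j+1}_n}-ke^{\sigma^{j-1}_{n+1}}+\mathrm{const}.\tag{13}$$

Its fields $Y_j$ are $Y_j'=\sum\epsilon^n\,\partial/\partial\sigma^j_n$. For the original lattice,
$$[Y_j,W]=-k'Y'_{j-1}+(\epsilon+\gamma')Y_j'-k\epsilon Y'_{j+1}.$$
These elements of $L$ separate the weights $\epsilon^ne_i$ of $W$. So $\epsilon$ is a root of unity, and the components of $W$ of nonzero weight lie in $L$. They coincide with those of (13) modulo the $Y'_j$.

Proposition 5.2 thus applies to (13). It gives $\epsilon=\gamma'=k=k'=1$. Our lattice is
$$b_x-a_x=(b-a+\lambda)(a+b-c-d+C),$$
and the substitution $u=-\tilde u-\lambda n+Cj^2/2$ turns it into 9). ∎

**Lemma 5.5.** *If the lattice and all its reflections are of type (N), then it is linear.*

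*Proof.* **Step 1.** The algebra $\mathfrak a$ contains $\partial_s$. It contains no field $e^{\mu s}\partial_s$ with $\mu\neq0$, since such a field could be separated from (11) and does not act finitely on $P(s)$. So $\mathfrak a\subset\langle1,s,s^2\rangle\partial_s$.

The only polynomial fields acting nilpotently on $P$ are the multiples of $\partial_s$. Apply this to $\mathfrak a_c$ and to the lattice with $a,b$ interchanged, in which $a=(b-P(s))/\epsilon$. We get
$$s_x=Q(c,d)+q(a,s).$$

We have $\partial_{s'}\in\mathfrak g$. If $q_{ss}\ne0$, then also $s'\partial_{s'}\in\mathfrak g$. Splitting (11) by degree in $s'$ gives $s'^2\partial_{s'}$ and $f(s)\partial_{s'}$ with $f$ nonconstant. These generate an infinite-dimensional algebra. Hence $q=q_0(a)+q_1(a)s$.

By reflection, $q$ is also affine in $s$ for fixed $b$, that is,
$$(\partial_s-\epsilon^{-1}P'\partial_a)^2q=0.$$
Let $r=\deg P$. For $r\ge2$, comparing powers of $s$ shows that $q_0$ and $q_1$ are constant. For $r=1$ it shows that $q_1$ is affine and that $q_0''$ is a constant multiple of $q_1'$.

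Suppose $r=1$ and $q_1'\ne0$. Use the region $\{u^0_1,u^1_1,u^{-1}_2,u^0_2\}$, with variables $s,s_+,s_-,s_2$, and the path through $u^2_0,u^1_0,u^0_0,u^{-1}_1,u^{-2}_2$. Derivatives in $t_{\pm2}$ and $t_0$ give $\partial_{s_\pm}$. Their repeated commutators with $W$ give $\partial_{s_2}$. Then $\operatorname{ad}_W^i\partial_{s_2}$ has degree $i$ in $s$, contrary to Lemma 5.1. Therefore
$$s_x=Q(c,d)+\mu a+\nu s,\qquad\mu=0\text{ if }r\ge2.$$

**Step 2.** Suppose that $P$ or $Q$ is nonlinear. We work in the coordinates $t_j$ and $s^j_n$, $n\ge0$, so that
$$u^j_n=\epsilon^nt_j+\sum_{i<n}\epsilon^{n-1-i}P(s^j_i).$$
For a field $K$ with constant coefficients we write $KW$ for $[K,W]$.

If $Q_{cd}\ne0$, choose a monomial $c^kd^l$ of $Q$ with $k,l\ge1$ that divides no other, and put $(k',l')=(k,l)$. Otherwise let $k\le l$ be the degrees of $Q$ in $c$ and $d$, after a reflection, and put $k'=l'=0$.

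The field $K_j=Y_{j-1}^lY_{j+1}^{k'}W$ has constant coefficients, all nonzero in row $j$. It has no other components, except in row $j-2$ when $Q_{cd}=0$ and $k=l$. Put $K'=K_3$ in this exceptional case and $K'=K_1$ otherwise. Define
$$E=K_0^{r-1}Y_0^{l-1}Y_2^{k'}W,\qquad E'=K'^{\,r-1}Y_1^{k-1}Y_{-1}^{l'}W,\qquad\Omega=[E,E'].$$
By nonlinearity $E\in L$, and hence $\Omega\in L$.

The component $Es^0_n$ is constant. The component $Es^1_n$ is affine in $s^0_0,\dots,s^0_n$, and $E's^0_n$ is affine in $s^1_0,\dots,s^1_{n-1}$. In both, the coefficients of these variables are nonzero constants. Therefore
$$\Omega s^0_n=\sum_{i<n}\omega_{ni}s^0_i+\phi_n,\qquad\omega_{ni}\in\mathbb C,\quad\omega_{n,n-1}\ne0.$$
Apart from $t$, the term $\phi_n$ can depend only on row $2$ (when $Q_{cd}\ne0$) or on row $-1$ (when $E'=W$). In that row $\Omega$ has constant components and $K_0$ has none.

So the components of $\operatorname{ad}_\Omega^iK_0$ in row $0$ are obtained from those of $K_0$ by applying the matrix $(-\omega)^i$. The first nonzero one is at $n=i$. These fields are independent, contrary to Lemma 3.2. ∎

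This completes the proof that (i) implies (iii).

## 6 Integrals of the reductions of arbitrary length

We now prove that (iii) implies (ii). The method follows the use of Laplace chains in [8] and of triangular Lax pairs in [1]. Miura maps between the lattices were studied in [4], where system (14) below appears for lattice 9), up to signs.

Keep the equations for $1\le j\le N$. For 1), 2), 8), delete the exponentials containing $u^0$ or $u^{N+1}$. For the other lattices, take $u^0$ and $u^{N+1}$ to be distinct nonzero constants. Put $j_0=1$ for 1), 2), 6) and $j_0=0$ otherwise, and let $M=N-j_0$.

### 6.1 A common linear system

For $j_0\le j\le N$ consider
$$\psi^j_{n,x}=\alpha^j_n\psi^j_n+\psi^{j-1}_n,\qquad\psi^j_{n+1}=\psi^j_n-h^{j+1}_n\psi^{j+1}_n,\tag{14}$$
with $\psi^{j_0-1}=0$ and $h^{j_0}=h^{N+1}=0$. The compatibility conditions are
$$\alpha^j_{n+1}-\alpha^j_n=h^j_n-h^{j+1}_n,\qquad D_x\log h^j_n=\alpha^{j-1}_{n+1}-\alpha^j_n.\tag{15}$$
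For $j_0=0$ we impose $\sum\alpha^j=0$ and specify only $\omega^j=\alpha^{j-1}-\alpha^j$. Then (15) becomes
$$(T-1)\omega^j=h^{j+1}-2h^j+h^{j-1},\qquad D_x\log h^j=\omega^j+h^{j-1}-h^j.$$

Write $\bar a=u^{j-1}_n$, $\xi^j=a_x/(\bar a-a)$ and $\eta^j=a_x/(d-a)$. The following functions satisfy (15).

| lattice | $h^j$ | $\alpha^j$ or $\omega^j$ |
|---|---|---|
| 1) | $-e^{d-a}$ | $\alpha=a_x$ |
| 2) | $e^{\bar a-a}-e^{d-a}$ | $\alpha=a_x-e^{\bar a-a}$ |
| 6) | $\xi^j-\eta^j$ | $\alpha=-\xi^j-D_x\log(\xi^1\cdots\xi^j)$ |
| 3) | $a_x$ | $\omega=a_{xx}/a_x+a_x-\bar a_x$ |
| 4) | $a_x/(a-d)$ | $\omega=a_{xx}/a_x$ |
| 5) | $a_x/(a-d)-a_x/a$ | $\omega=a_{xx}/a_x-2a_x/a+\bar a_x/\bar a$ |
| 7) | $e^{c+d-a-b}$ | $\omega=c_x-2a_x+\bar a_x$ |
| 8) | $e^a$ | $\omega=a_x+e^a-e^{\bar a}$ |
| 9) | $b-a$ | $\omega=c-2a+\bar a$ |

For 1), 3), 7), 8), 9) this is immediate. For the others it follows from these consequences of the equations:

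- for 2): $D_x\log(e^{b-a}-1)=e^{b-c}-e^{d-a}$;
- for 4): $D_x\log(a-d)=h^j-h^{j-1}$;
- for 5): $D_x\log(a-d)=h^j-h^{j-1}+a_x/a+d_x/d-\bar a_x/\bar a$;
- for 6):
$$\frac{T(\xi^1\cdots\xi^j)}{\xi^1\cdots\xi^j}=\frac{b-c}{a-c},\qquad D_x\log\frac{b-c}{a-c}=\eta^j-T\xi^j+h^{j+1},\qquad D_x\log\frac{b-a}{b-c}=\eta^{j+1}-\eta^j.$$

### 6.2 The $n$-integrals

System (14) has an $(M+1)$-dimensional space of solutions. Their components $\psi^N_n$ form the kernel of
$$(D_x-\alpha^{j_0}_n)(D_x-\alpha_n^{j_0+1})\cdots(D_x-\alpha^N_n).$$
Since $\psi^N_{n+1}=\psi^N_n$, the coefficients of this operator are $n$-integrals. There are $N$ of them, once the vanishing coefficient $\sum\alpha^j$ is discarded for $j_0=0$.

Every monic differential operator factors locally into first order factors. So these coefficients and their derivatives are algebraically independent polynomials in the jets of the $\alpha^j$, or of the $\omega^j$.

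Those jets are in turn independent functions of the jets of $u_n$. Indeed, in each line of the table the matrix of derivatives with respect to the highest order variables is either triangular with nonzero diagonal or minus the Cartan matrix of type $A_N$. Thus the set of $n$-integrals is complete.

### 6.3 The $x$-integrals

Put $\delta=T-1$. The components $\psi^{j_0}$ form the kernel of
$$\delta\,\frac1{h^N}\,\delta\cdots\delta\,\frac1{h^{j_0+1}}\,\delta=\sum_{i=0}^{M+1}\lambda_i(n)T^i.\tag{16}$$
Since $\psi^{j_0}_x=\alpha^{j_0}\psi^{j_0}$, a change of $x$ only multiplies this operator by functions on the left and on the right. Such multiplications preserve
$$J_i=\frac{\lambda_{i-1}(n+1)\,\lambda_{i+1}(n)}{\lambda_i(n)\,\lambda_i(n+1)},\qquad1\le i\le M.$$
The $J_i$ are unchanged when any $h^j$ is multiplied by a constant. So they are rational functions of the ratios $\chi^j_n=h^j_{n+1}/h^j_n$. By the table, these ratios contain no derivatives of $u$. Hence the $J_i$ are $x$-integrals.

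Generic values of the $J_i(n)$ are realized by some difference operator. The Casoratians of a flag of its solutions bring it to the form (16), up to left and right multiplication. So the shifts of the $J_i$ are algebraically independent functions of the $\chi^j_n$.

It remains to check that the $\chi^j_n$ are independent, and to add one integral when $j_0=1$. Put $d'=u^{j-1}_{n+2}$.

**Lattices 3), 5), 7), 8), 9).** Among the variables on which $\chi^j_n$ depends, $u^j_n$ is the only one with the least value of $2n+j$. So the Jacobian is triangular.

**Lattice 4).** Here $\chi^j_n=(b-c)/(d'-b)$. These are the ratios of consecutive differences along a line $n+j=\mathrm{const}$. They are independent because the end values $u^0$ and $u^{N+1}$ are distinct.

**Lattices 1), 2), 6).** The equation of 1) and the identities of §6.1 telescope in $j$. They give the further integrals
$$J_N=\sum_j(b-a),\qquad J_N=\prod_j(e^{b-a}-1),\qquad J_N=\frac1{u^1_n-u^0}\prod_j\frac{b-a}{b-c},$$
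respectively. Order the variables lexicographically by $(n,j)$. The last variable in $\chi^j_n$, $2\le j\le N$, is $d'$, and the last variable in $J_N$ is $u^N_{n+1}$. These variables and their shifts are all distinct. So the $\chi^j_n$ and the shifts of $J_N$ are independent.

The set of $x$-integrals is therefore complete in every case, and Theorem 1.1 is proved. ∎

## Conclusions

The test proposed in [1] selects exactly the nine known lattices among the nonlinear meromorphic lattices (1). Each of them has Darboux integrable reductions of every length, with autonomous boundary equations in the normal forms 1)–9). Finite dimensionality of $L_x$ for long reductions already forces this.

Three questions are not settled here. We have not treated right hand sides that are multivalued in $u_x$, nor reductions of linear lattices. The remaining direction of the conjecture, from integrability to the existence of reductions, is proved for the nine known lattices only. A general statement would require an independent definition of integrability.
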